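\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fe}{\mathfrak e}
\newcommand{\bS}{\mathbf S}
\newcommand{\bU}{\mathbf U}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\epsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm U}
\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Nm}{Nm}
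\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\inv}{inv}

\title{A local proof of the endoscopic fundamental lemma for the Siegel Friedberg--Jacquet variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the relative fundamental lemma of Hameister and Leslie for the Lie algebra of $\Res_{F'/F}\GL_n\backslash\U_{2n}$. It works over every non-archimedean local field. The main step counts the self-dual graded ideals of a finite ring $\cO[x]/(f,g)$, by an induction which exchanges $f$ and $g$ and uses an uncertainty principle. The fundamental lemma follows by taking constant terms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field and $F'$ its unramified quadratic extension. Hameister and Leslie \cite{HL} recently proved the endoscopic fundamental lemma for the Lie algebra of $\Res_{F'/F}\GL_n\backslash\U_{2n}$ when $F$ has characteristic $p>n$, and transferred it to $p$-adic fields with $p$ large. We give a local proof (Theorem \ref{thm: main} below) with no condition on the characteristic or the residue characteristic. Its tools are Hensel's lemma, the Fourier transform on an \'etale algebra, and one Gauss sum. No other fundamental lemma or transfer theorem is assumed.

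\subsection{Background and motivation}

The identity was conjectured in the course of stabilizing the relative trace formula for twisted unitary Friedberg--Jacquet periods \cite{Les24,LXZ}. Leslie, Xiao and Zhang \cite{LXZ} proved one extreme case in characteristic zero, and Leslie \cite{Les25} had earlier treated the variety $\U_n\times\U_n\backslash\U_{2n}$. Both proofs pass through a global comparison of trace formulas. The proof of the general case in \cite{HL}, which is the only one we know of, follows Ng\^o \cite{Ngo}. It requires a relative Hitchin fibration, a dimension formula for relative affine Springer fibers, the support theorem, and a globalization argument.

Our method comes from the Jacquet--Rallis fundamental lemma, which Yun \cite{Yun} proved in the form of an equality of two lattice counts. Beuzart-Plessis \cite{BP} reproved it locally, by combining an induction with the Weil representation and W.~Zhang's compatibility of transfer with Fourier transform \cite{WZ14}; see also \cite{WZ21}. Z.~Zhang \cite{ZZ} extended this to vertex lattices, where the Fourier transform exchanges two different counts. Xiao \cite{Xiao} showed how germ expansion and parabolic descent turn Jacquet--Rallis identities into endoscopic ones. We take the scheme of \S\ref{sec: JR} from \cite{BP,ZZ} and that of \S\ref{sec: main} from \cite{Xiao}; the methods of \cite{BP,Xiao} also enter \cite{Les25}. Mao and Wan \cite{MW}, working with orthogonal groups, likewise alternate between even and odd ranks and compute the Fourier transform on the centralizer. Our contribution is a graded Jacquet--Rallis identity, together with an induction that proves it.

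\subsection{Main Theorem}\label{sec: statement}

Let $\cO$ be the ring of integers of $F$, with uniformizer $\varpi$ and residue field $k$ of order $q$. A prime denotes extension of scalars to the ring of integers $\cO'$ of $F'$, and a bar denotes Galois conjugation. For a matrix $X$ put $X^*={}^t\bar X$. There are two representations to compare:
\begin{itemize}
\item The Siegel case: $H^\bS=\Res_{F'/F}\GL_n$ acts on $V^\bS=\Herm_n\times\Herm_n$ by
\[
h\cdot(X,Y)=(hXh^*,(h^*)^{-1}Yh^{-1}).
\]
The invariant of $(X,Y)$ is the characteristic polynomial of $XY$.
\item The unitary case: $H^\bU=\U_n\times\U_n$ acts on $V^\bU=\mathfrak{gl}_n(F')$ by $(h_1,h_2)\cdot X=h_1Xh_2^*$. The invariant of $X$ is the characteristic polynomial of $XX^*$. (Using $-XX^*$ changes nothing, as $-1$ is the norm of a unit.)
\end{itemize}
The common quotient $\fc$ is thus the space of monic polynomials of degree $n$. Call a monic $Q\in\cO[y]$ \emph{regular} if it is separable over $F$ and $Q(0)\ne0$. The regular polynomials of degree $n$ are the points of $\fc(\cO)\cap\fc^{\mathrm{rs}}(F)$. For such a $Q$ put
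\begin{equation}\label{eqn: torus}
A=F[y]/(Q),\qquad T=\{z\in A'\mid z\bar z=1\},\qquad C=A^\times/\{z\bar z\mid z\in A'^\times\}=H^1(F,T).
\end{equation}
Let $\star\in\{\bS,\bU\}$. A point $\gamma\in V^\star(F)$ with invariant $Q$ has stabilizer $T$, and its orbital integral is
\[
\Orb(\gamma)=\int_{T\backslash H^\star(F)}\one_{V^\star(\cO)}(h^{-1}\cdot\gamma)\,\frac{dh}{dt},\qquad\vol(H^\star(\cO),dh)=1.
\]
Summing over the $H^\star(F)$-orbits with invariant $Q$, and for a character $\kappa$ of $C$, we set
\[
\SO^\star_Q=\sum_\gamma\Orb(\gamma),\qquad
\Orb^{\bS,\kappa}_Q=\sum_\gamma\kappa(\inv(\gamma,\gamma_0))\,\Orb(\gamma).
\]
Here $\gamma_0=(X_0,Y_0)\in V^\bS(\cO)$ is a \emph{base point}: it has invariant $Q$, the matrix $X_0Y_0$ has a cyclic vector modulo $\varpi$, and $X_0$ or $Y_0$ is invertible modulo $\varpi$. Any Kostant--Rallis section provides one (Remark \ref{rem: section}). In rank zero all orbital integrals are $1$.

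An elliptic endoscopic datum $\fe$ gives a decomposition $n=n_1+n_2$ and the endoscopic space $V^\bS_{n_1}\times V^\bU_{n_2}$. A point $a_\fe\in\fc_\fe(\cO)$ above $a=Q$ is a factorization $Q=Q_1Q_2$ into monic polynomials of degrees $n_1,n_2$. It splits $A$ as $A^{(1)}\times A^{(2)}$. The character $\kappa$ and the integer $r=r_\fe(a)$ are then given by (see \cite[\S7.4 and Appendix A]{HL})
\begin{equation}\label{eqn: kappa}
\kappa(c^{(1)},c^{(2)})=(-1)^{\val\Nm_{A^{(2)}/F}(c^{(2)})},\qquad r=\val\Res(Q_1,Q_2),
\end{equation}
where $\Res$ is the resultant. For $F$ of characteristic $p>n$, the following is \cite[Theorem 1.2]{HL}.

\begin{thm}\label{thm: main}
Let $F$ be any non-archimedean local field, and let $Q=Q_1Q_2$ be regular. With the same Haar measure on $T=T^{(1)}\times T^{(2)}$ on both sides,
\[
\Orb^{\bS,\kappa}_Q=q^{r}\,\SO^\bS_{Q_1}\,\SO^\bU_{Q_2}.
\]
\end{thm}

We do not discuss the identity of perverse sheaves that is also proved in \cite{HL}, or the passage from the Lie algebra to the variety.

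\subsection{Reformulation as a count of ideals}

Grade $\cO[x]$ by the parity of the degree, write $y=x^2$, and let $\ell$ denote length. Theorem \ref{thm: main} will be deduced from the following statement about finite rings.

\begin{thm}[see Theorem \ref{thm: JR} and Lemma \ref{lem: ideals}]\label{thm: ideals}
Let $f=P(x^2)$ or $xP(x^2)$ with $P$ regular, and let $g\in\cO[x]$ be even or odd and prime to $f$ in $F[x]$. Put $M=\cO[x]/(f,g)$. Then
\[
\#\{\text{graded ideals }\fa\subset M'\mid\fa=\Ann(\bar\fa)\}=\sum_{\text{graded ideals }\fa\subset M}(-1)^{\ell(\fa_0)}.
\]
\end{thm}

Fix $f$, and view the difference of the two sides as a function of $g$. Since $M$ is symmetric in $f$ and $g$, the difference vanishes by induction whenever $g$ is smaller than $f$ in a suitable sense. This confines its support to the multiples of a non-unit $\rho$, and a functional equation for its Fourier transform then makes it zero.

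If $f$ or $g$ is odd, we use the degree and $\rho=\varpi$, as in \cite{BP}. This fails in the Siegel case, where both are even, because the functional equation involves a dilation by $y$. There we use instead the valuation of the constant term, and $\rho=y$. The reason for this choice is that Siegel orbital integrals count lattices with $yN^\vee\subset N\subset N^\vee$. These are vertex lattices with $y$ in the role of the uniformizer.

\subsection{Structure of the article}

In \S\ref{sec: lattices} we write both kinds of orbital integral as counts of graded lattices. In \S\ref{sec: JR} we prove Theorem \ref{thm: ideals}. In \S\ref{sec: main} we let $g$ tend to $0$ and deduce Theorem \ref{thm: main}.

\section{Graded lattices and orbital integrals}\label{sec: lattices}

In this section we set up notation for three cases at once. Fix a \emph{type}
\[
(e,\e)\in\{(0,0),\,(0,1),\,(1,0)\},\qquad\text{and put }j=1-e-\e.
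\]
The numbers $e$ and $\e$ are the parities of $f$ and $g$. The first type is the Siegel case and the second is the unitary case. The third occurs only in the induction.

\subsection{The algebras}

Let $P$ be regular and $f=x^eP(x^2)\neq1$. Put
\[
R=\cO[x]/(f)=R_0\oplus R_1,\qquad B=F[x]/(f)=B_0\oplus B_1,\qquad A=B_0=F[y]/(y^eP).
\]
Note that $x\in B^\times$ if $e=0$. The algebra $A$ is a product of fields $K_i$. Let $\pi_i$ be a uniformizer of $K_i$, viewed in $A^\times$ with its other coordinates equal to $1$. For $t\in A^\times$ put
\[
\|t\|=q^{-\val\Nm_{A/F}(t)},\qquad\eta(t)=(-1)^{\val\Nm_{A/F}(t)}.
\]
If $\eta(\pi_i)=-1$, then $K_i'$ is the unramified quadratic extension of $K_i$. Otherwise $K_i'\simeq K_i\times K_i$. So $\eta$ is trivial on the norms $z\bar z$, and each unit of the maximal order $\cO_A$ is the norm of a unit of $\cO_A'$.

Define $T$ and $C$ from $A$ as in \eqref{eqn: torus}. Let $\Gamma\subset A^\times$ be generated by the $\pi_i$, and let $\Gamma_T\subset T$ be a free abelian complement to the maximal compact subgroup. The Haar measures $d^\times t$ on $A^\times$ and $dt$ on $T$ give volume $1$ to the maximal compact subgroups. It is enough to prove Theorem \ref{thm: main} for this choice of $dt$. The additive measures on $A$ and $A'$ give volume $1$ to $R_0$ and $R_0'$.

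Let $\lambda\colon B\to F$ be the coefficient of $x^{\deg f-1}$. It vanishes on $B_e$. The pairing $\lambda(uv)$ is perfect on $R$, since its matrix in the monomial basis is anti-triangular with ones on the anti-diagonal. The dual of an $R$-lattice $L\subset B$ is therefore
\[
L^*=\{v\in B\mid vL\subset R\}.
\]
In the same way, $\lambda_0(u)=\lambda(x^{1-e}u)$ is the top coefficient on $A$, and the dual of an $R_0$-lattice $N\subset A$ under $\lambda_0(uv)$ is $N^*=\{v\in A\mid vN\subset R_0\}$. We keep this notation over $\cO'$.

\subsection{Graded lattices}

A \emph{graded lattice} is an $R$-lattice $L=L_0\oplus L_1$ in $B$ with $L_i\subset B_i$, or an $R'$-lattice of the same shape in $B'$. Let $\cX$ be the set of graded lattices in $B$. We write $[L:N]\in\mathbb Z$ for the relative length of two lattices, taken over $\cO'$ for $\cO'$-lattices. Define
\[
L_+=x^{-j}L_j\supset L_0,\qquad d(L)=[L_+:L_0],\qquad\omega(L)=(-1)^{[L_\e:R_\e]}\quad(L\in\cX),
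\]
and define $\Lambda_+$ and $d(\Lambda)$ likewise for a graded lattice $\Lambda\subset B'$. Outside the Siegel case, $L_+=L_0$ and $d(L)=0$. As $B_\e$ is free of rank one over $A$, we have $\omega(tL)=\eta(t)\omega(L)$ for $t\in A^\times$. The symbols $L_0^*$ and $L_+^*$ denote duals in $A$. For $v\in A$ we have $\lambda(x^\e vL)=\lambda_0(vL_+)$, so
\begin{equation}\label{eqn: dual}
x^\e v\in L^*\iff v\in L_+^*.
\end{equation}

For $c\in A^\times$ put $g=x^\e c\in B^\times$. Let $\cM(c)$ be the set of graded lattices $\Lambda\subset B'$ that are self-dual for the Hermitian form $h_c(u,v)=\lambda(gu\bar v)$, that is, $\bar\Lambda^*=g\Lambda$. For such $\Lambda$, \eqref{eqn: dual} gives
\begin{equation}\label{eqn: selfdual}
\bar\Lambda_+^*=c\Lambda_0,\qquad\text{and hence}\qquad\bar\Lambda_0^*=c\Lambda_+.
\end{equation}
Directly from the definition,
\begin{equation}\label{eqn: scaling}
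\cM(cz\bar z)=z^{-1}\cM(c)\quad(z\in A'^\times),\qquad\cM(y^jc)=x^{-j}\cM(c).
\end{equation}

\begin{lem}\label{lem: finite}
The actions of $\Gamma$ on $\cX$ and of $\Gamma_T$ on $\cM(c)$ are free, with finitely many orbits.
\end{lem}

\begin{proof}
They are free because the stabilizer of a lattice is compact. Choose $s$ with $\varpi^s\cO_A\subset R_0$. Translating $L\in\cX$ by $\Gamma$, we may assume $\cO_AL_0=\cO_A$, and then $\varpi^s\cO_A\subset L_0\subset\cO_A$. Moreover $L_1$ lies between $xL_0$ and $\{v\in B_1\mid xv\in L_0\}$, which are lattices in $B_1$. So $\cX/\Gamma$ is finite.

In the same way, $A'^\times$ has finitely many orbits on graded lattices in $B'$. If $\Lambda$ and $z\Lambda$ both lie in $\cM(c)$, then $z\bar z\Lambda=\Lambda$, so $z\bar z\in\cO_A^\times$ and $z\in\Gamma_T\cdot(\cO_A')^\times$. Finally, the orbits of the compact group $(\cO_A')^\times$ on lattices are finite.
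\end{proof}

By \eqref{eqn: scaling}, the number $\mu(c)=\#(\cM(c)/\Gamma_T)$ depends only on the class of $c$ in $C$.

\subsection{Orbital integrals}

Take $e=0$ and $P=Q$. For a character $\kappa$ of $C$ put
\[
O^\star_\kappa(Q)=\sum_{c\in C}\kappa(c)\mu(c),
\]
where $\star=\bS$ if $\e=0$ and $\star=\bU$ if $\e=1$.

\begin{prop}\label{prop: orbital}
We have $\Orb^{\bS,\kappa}_Q=O^\bS_\kappa(Q)$ and $\SO^\star_Q=O^\star_1(Q)$.
\end{prop}

\begin{proof}
Give $W=W_0\oplus W_1=F'^n\oplus F'^n$ the Hermitian form with matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ in the Siegel case and $\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$ in the unitary case. Then $H^\star(F)$ is the group of graded isometries of $W$. The space $V^\star(F)$ consists of the odd self-adjoint operators, namely $\left(\begin{smallmatrix}0&X\\Y&0\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right)$. The set $H^\star(F)/H^\star(\cO)$ is the set of graded self-dual $\cO'$-lattices in $W$. In the unitary case this uses that a self-dual Hermitian lattice has an orthonormal basis: it contains a vector of unit length because the trace $\cO'\to\cO$ is onto, every unit is a norm, and one continues in the orthogonal complement.

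Let $x$ act on $W$ through a point $\gamma$ with invariant $Q$. As $Q$ is regular, $W\simeq B'$ as a graded $B'$-module. A non-degenerate Hermitian form $h$ on $B'$ with $x$ self-adjoint satisfies $h(u,v)=h(u\bar v,1)$, so it equals $\lambda(gu\bar v)$ for some $g\in B^\times$. The two summands are isotropic exactly when $g$ is even, and orthogonal exactly when $g$ is odd. So the form on $W$ becomes some $h_c$. Changing the isomorphism multiplies $c$ by an arbitrary norm.

Thus $\gamma\mapsto c$ injects the set of orbits with invariant $Q$ into $C$, and the stabilizer of $\gamma$ is $T$. The image contains every $c$ with $\cM(c)\ne\emptyset$, since a graded self-dual lattice provides a graded isometry $(B',h_c)\simeq W$. The point $h^{-1}\cdot\gamma$ is integral exactly when $h\cO'^{2n}$ is stable under $x$, so $\Orb(\gamma)=\mu(c)$. If $\gamma_0$ maps to $c_0$, the transporter of $\gamma$ to $\gamma_0$ is the $T$-torsor $\{z\bar z=c/c_0\}$, so $\inv(\gamma,\gamma_0)=c/c_0$ in the $2$-torsion group $C$.

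It remains to find $c_0$. Identify $W$ with $B'$ by a vector of $\cO'^n\subset W_0$ that is cyclic for $X_0Y_0$ modulo $\varpi$. The lattice $\cO'^{2n}$ becomes $R'$ if $Y_0$ is invertible modulo $\varpi$, and $x^{-1}R'$ if $X_0$ is. As it is self-dual, $c_0$ lies in $R_0^\times$ or in $yR_0^\times$, so its class is $1$ or $y$. Since $\mu(yc)=\mu(c)$ by \eqref{eqn: scaling}, in both cases $\sum_c\kappa(c/c_0)\mu(c)=O^\bS_\kappa(Q)$.
\end{proof}

\begin{remark}\label{rem: section}
Base points always exist, since $R'\in\cM(1)$ gives one. In \cite{HL}, $\gamma_0$ is the value at $Q$ of a Kostant--Rallis section, which is a section $\fc\to V^{\bS,\mathrm{reg}}$ over $k$. This is a base point. Indeed, $\det X\det Y$ is a coordinate on $\fc$ up to sign, so one of $\det X$ and $\det Y$ is a nonzero constant along the section. The geometric stabilizer of $(X,Y)$ is then the centralizer of $XY$ in $\GL_n$, and regularity says that $XY$ has a cyclic vector.
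\end{remark}

\section{A graded Jacquet--Rallis identity}\label{sec: JR}

In this section all three types are allowed. We compare two counts of lattices containing the vector $1$. For $c\in A^\times$ and $d\in\mathbb Z$ put
\[
I_d(c)=\sum_{L\in\cX,\ d(L)=d}\omega(L)\,\one_{L_0}(1)\,\one_{L_+^*}(c),\qquad
J_d(c)=\sum_{\Lambda\in\cM(c),\ d(\Lambda)=d}\one_{\Lambda_0}(1).
\]

\begin{thm}\label{thm: JR}
We have $I_d=J_d$ for all $d$.
\end{thm}

\subsection{Description by ideals}

The next lemma shows that both sums are finite. Its proof shows that Theorem \ref{thm: ideals} is the sum over $d$ of Theorem \ref{thm: JR}.

\begin{lem}\label{lem: ideals}
Both $I_d(c)$ and $J_d(c)$ vanish unless $c\in R_0$. For $c\in R_0\cap A^\times$, they depend only on $d$, on $j$, and on the finite graded $\cO$-algebra $M=R/gR$, where $g=x^\e c$. In particular they are locally constant on $A^\times$.
\end{lem}

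\begin{proof}
If $L$ contributes to $I_d(c)$, then $R_0\subset L_+$, so $c\in L_+^*\subset R_0$. If $\Lambda$ contributes to $J_d(c)$, then $c\in\bar\Lambda_+^*\subset R_0'$ by \eqref{eqn: selfdual}. Now let $c\in R_0$.

By \eqref{eqn: dual}, the conditions $1\in L_0$ and $c\in L_+^*$ say that $R\subset L\subset g^{-1}R$. These lattices correspond to the graded ideals $\fa=gL/gR$ of $M$. We have
\[
\omega(L)=(-1)^{\ell(\fa_0)},\qquad d(L)=j\,\big(\ell(\fa_1)-\ell(\fa_0)\big),
\]
where the second formula uses $R_1=xR_0$.

Similarly, a lattice counted by $J_d(c)$ satisfies $R'\subset\Lambda\subset g^{-1}R'$. The graded lattices in this range correspond to the graded ideals $\fa=g\Lambda/gR'$ of $M'$, with the same formula for $d(\Lambda)$. Moreover
\[
\bar\Lambda^*/gR'=\{v\in R'\mid vg\bar\Lambda\subset gR'\}/gR'=\Ann(\bar\fa).
\]
So $\Lambda$ is self-dual exactly when $\fa=\Ann(\bar\fa)$.
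\end{proof}

We also record integral formulas for the two counts:
\begin{align}
I_d(c)&=\sum_{L\in\cX/\Gamma,\ d(L)=d}\omega(L)\int_{A^\times}\eta(t)\,\one_{L_0}(t)\,\one_{L_+^*}(c/t)\,d^\times t,\label{eqn: unfold I}\\
J_d(cz\bar z)&=\sum_{\Lambda\in\cM(c)/\Gamma_T,\ d(\Lambda)=d}\ \int_T\one_{\Lambda_0}(tz)\,dt\qquad(z\in A'^\times).\label{eqn: unfold J}
\end{align}
For the first, substitute $t^{-1}L$ for $L$ in the definition and average over $t\in\cO_A^\times$. For the second, \eqref{eqn: scaling} shows that the left side counts the $\Lambda\in\cM(c)$ with $d(\Lambda)=d$ and $z\in\Lambda_0$. Replace $z$ by $tz$ and average over the maximal compact subgroup of $T$.

\subsection{The functional equation}

Let $\psi_F$ be a character of $F$ with conductor $\cO$, and put $\psi=\psi_F\circ\lambda_0$. For $\phi\in L^1(A)$ let $\wh\phi(b)=\int_A\phi(c)\psi(bc)\,dc$. The following is a case of Weil's formula \cite{Weil}. We include the proof because we need the sign.

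\begin{lem}\label{lem: Gauss}
For $b\in A^\times$ and an $R_0'$-lattice $N\subset A'$,
\[
\int_N\psi(bz\bar z)\,dz=\frac{\eta(b)}{\|b\|}\vol(N)\int_{\bar N^*}\psi(-w\bar w/b)\,dw.
\]
\end{lem}

\begin{proof}
As $F'/F$ is unramified, $\bar N^*$ is the annihilator of $N$ under the pairing $\psi(z\bar w+\bar zw)$, and $dz$ is self-dual for this pairing. Let $E$ be an $R_0'$-lattice on which $\psi(bz\bar z)=1$. Integrating over cosets of $E$ shows that $\int_\Omega\psi(bz\bar z)\,dz$ has the same value $G(b)$ for all lattices $\Omega\supset b^{-1}\bar E^*$. Taking $E=R_0'$ gives $G(1)=1$.

We claim that $G(b)=\eta(b)\|b\|^{-1}$, that is, $\eta(b)\|b\|G(b)$ is constant. By a change of variables, this expression is invariant under multiplying $b$ by a norm. It is also a product over the fields $K_i$. So it suffices to consider one factor $K$ with $K'$ a field, and to check that $G(b/\pi)=-q_K^{-1}G(b)$ for one $b\in K^\times$. Here $\pi$ is the uniformizer of $K$ and $q_K$ is the order of its residue field. Choose $b$ so that $\psi(b\,\cdot)$ has conductor $\cO_K$. Taking $E=\cO_{K'}$ gives $G(b)=\vol(\cO_{K'})$. Taking $E=\pi\cO_{K'}$ gives
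\[
G(b/\pi)=\int_{\cO_{K'}}\psi(bz\bar z/\pi)\,dz=\vol(\cO_{K'})\,\frac{1-(q_K+1)}{q_K^2},
\]
because the norm on the residue field takes each nonzero value $q_K+1$ times. This proves the claim.

Now insert $\one_N(z)=\vol(N)\int_{\bar N^*}\psi(z\bar w+\bar zw)\,dw$ into the left side of the lemma, integrate over a large $\Omega$, and complete the square:
\[
bz\bar z+z\bar w+\bar zw=b(z+w/b)(\bar z+\bar w/b)-w\bar w/b.\qedhere
\]
\end{proof}

Put $m=j\val P(0)$. For $\Phi\in\{I,J\}$ define $\Phi_d^\vee(c)=\Phi_{m-d}(y^jc)$.

\begin{prop}\label{prop: FE}
For $\Phi\in\{I,J\}$, the function $\Phi_d$ is integrable on $A$, and
\[
\wh{\Phi_d}(b)=(-q)^{-d}\,\frac{\eta(b)}{\|b\|}\,\wh{\Phi_d^\vee}(-1/b)\qquad(b\in A^\times).
\]
\end{prop}

\begin{proof}
The substitution $L\mapsto x^{-j}L$ replaces $(L_0,L_+)$ by $(L_+,y^{-j}L_0)$. It replaces $d(L)$ by $m-d(L)$ and multiplies $\omega(L)$ by $(-1)^{d(L)}$. Together with \eqref{eqn: scaling}, this gives
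\[
I_d^\vee(c)=(-1)^d\sum_{L\in\cX}\omega(L)\,\one_{L_+}(1)\,\one_{L_0^*}(c),\qquad
J_d^\vee(c)=\sum_{\Lambda\in\cM(c)}\one_{\Lambda_+}(1).
\]
Here and in the rest of the proof, the sums are restricted to $d(L)=d$ and $d(\Lambda)=d$.

Consider $\Phi=I$. The sum of $\vol(L_+^*)$ over all $L$ containing $1$ converges, by Lemma \ref{lem: finite} and because $\sum_{t\in\Gamma\cap N}\|t\|<\infty$ for any lattice $N$. So $I_d$ is integrable, and we may transform term by term:
\[
\wh{I_d}(b)=\sum_L\frac{\omega(L)}{\vol(L_+)}\one_{L_0}(1)\one_{L_+}(b),\qquad
\wh{I_d^\vee}(-1/b)=(-1)^d\sum_L\frac{\omega(L)}{\vol(L_0)}\one_{L_+}(1)\one_{L_0}(1/b).
\]
Substitute $bL$ for $L$ in the first sum and use $\vol(L_+)=q^d\vol(L_0)$. This gives the identity.

Consider $\Phi=J$. The norm identifies $A'^\times/T$ with an open subgroup of $A^\times$, and $dz/\|z\bar z\|$ and $dc/\|c\|$ are multiplicative Haar measures. So \eqref{eqn: unfold J} shows that $J_d$ is integrable and that
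\[
\wh{J_d}(b)=\beta\sum_{c\in C}\|c\|\sum_{\Lambda\in\cM(c)/\Gamma_T}\int_{\Lambda_0}\psi(bcz\bar z)\,dz.
\]
Here $c$ runs over a set of representatives, and $\beta>0$ depends only on the measures. The same formula with $\Lambda_+$ in place of $\Lambda_0$ computes $\wh{J_d^\vee}(b)$. We compare the two term by term. By \eqref{eqn: selfdual},
\[
1=\vol(\Lambda_0)\vol(c\Lambda_+)=\big(q^d\,\|c\|\vol(\Lambda_0)\big)^2.
\]
Thus $\|c\|\vol(\Lambda_0)=q^{-d}$. As $\vol(\Lambda_0)$ is an even power of $q$, it follows that $\eta(c)=(-1)^d$. Apply Lemma \ref{lem: Gauss} to $bc$ and $\Lambda_0$, and substitute $w=cz$. We obtain
\[
\int_{\Lambda_0}\psi(bcz\bar z)\,dz=(-q)^{-d}\,\frac{\eta(b)}{\|b\|}\int_{\Lambda_+}\psi(-cz\bar z/b)\,dz.\qedhere
\]
\end{proof}

\subsection{The induction}

We use the following form of the uncertainty principle of \cite{BP,ZZ}. The element $\rho$ need not lie in $F$.

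\begin{lem}\label{lem: uncertainty}
Let $D,D^\vee\in L^1(A)$, and suppose that for some $\alpha>0$,
\[
\|b\|\,|\wh D(b)|=\alpha\,|\wh{D^\vee}(-1/b)|\qquad(b\in A^\times).
\]
Let $\rho\in R_0\cap A^\times$ with $\|\rho\|<1$. If $D$ vanishes outside $\rho R_0$ and $D^\vee$ vanishes outside $R_0$, then $D=0$ almost everywhere.
\end{lem}

\begin{proof}
Let $t\in\{1,\rho\}$. Then $\wh D$ has period $1/t$ and $\wh{D^\vee}$ has period $t$. Suppose that $b$ and $1+tb$ are invertible, and put
\[
u=b+\frac1t=\frac{1+tb}{t},\qquad v=-\frac1{t^2b}-\frac1t=-\frac{1+tb}{t^2b}.
\]
Then $1/u-1/v=t$, so $\|u\|\,|\wh D(u)|=\|v\|\,|\wh D(v)|$. As $u/v=-tb$, this reads
\[
|\wh D(-1/(t^2b))|=\|tb\|\,|\wh D(b)|.
\]
By continuity it holds for all $b\in A^\times$. Comparing this identity for the pairs $(\rho,b)$ and $(1,\rho^2b)$, we get $|\wh D(b)|=\|\rho\|\,|\wh D(\rho^2b)|$. Since $\wh D$ is bounded and $\|\rho\|<1$, it follows that $\wh D=0$.
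\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: JR}]
We argue for all types at once, by induction on the pair $(\deg f,\val P(0))$ in the lexicographic order. Put $D_d=I_d-J_d$, and let
\[
\rho=y\ \text{ if }m>0,\qquad\rho=\varpi\ \text{ if }m=0.
\]
In both cases $\|\rho\|<1$ and $\rho\in y^jR_0$, since $y^j\in R_0^\times$ when $m=0$. We claim that every $D_d$ vanishes outside $\rho R_0$. Granting this, $D_d^\vee(c)=D_{m-d}(y^jc)$ vanishes outside $R_0$. Then $D_d=0$ almost everywhere by Proposition \ref{prop: FE} and Lemma \ref{lem: uncertainty}, and on all of $A^\times$ by local constancy.

To prove the claim, by Lemma \ref{lem: ideals} we may take $c\in R_0\cap A^\times$ with $c\notin\rho R_0$. Represent $c$ by a polynomial in $\cO[y]$ of degree less than $e+\deg P$. We find a monic $\wt P\in\cO[y]$ such that $\wt PR_0=cR_0$ and such that $\wt f=x^\e\wt P(x^2)$ precedes $f$.
\begin{itemize}
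\item Suppose that $m>0$, so $e=\e=0$. As $R_0/yR_0=\cO/(P(0))$, we have $\val c(0)<\val P(0)$. Take $\wt P=P+c$. Then $\deg\wt f=\deg f$ and $\val\wt P(0)<\val P(0)$.
\item Suppose that $m=0$. Then $c$ is nonzero modulo $\varpi$. By Hensel's lemma, $c=u\wt P$ in $\cO[y]$, with $\wt P$ monic and $u$ congruent modulo $\varpi$ to a nonzero constant. So $u$ is a unit of $R_0$, and $\deg\wt f\le\e+2(e+\deg P-1)<\deg f$.
\end{itemize}
Regular polynomials are dense among the monic ones of a given degree. So a small change in the lower coefficients makes $\wt P$ regular. It preserves the inequalities above, and it preserves the ideal $\wt PR_0$ because $R_0^\times$ is open in $A^\times$. Now
\[
M=R/gR=\cO[x]/\big(x^eP(x^2),\,x^\e\wt P(x^2)\big).
\]
If $\wt f=1$, then $M=0$, and both counts are $1$ for $d=0$ and $0$ otherwise. If $\wt f\ne1$, then $M$ is also the ring attached to the type $(\e,e)$, the polynomial $\wt f$, and the element $\wt c=P$. This element is invertible in $F[y]/(y^\e\wt P)$, because $P(0)\neq0$ and $P$ is prime to $\wt P$. The new type has the same $j$. Hence $I_d(c)=J_d(c)$ by Lemma \ref{lem: ideals} and the induction hypothesis.
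\end{proof}

\section{Proof of the Main Theorem}\label{sec: main}

In this section $e=0$ and $P=Q=Q_1Q_2$, and $\kappa$ and $r$ are as in \eqref{eqn: kappa}. Objects attached to $Q_i$ carry a superscript $(i)$. Thus $B=B^{(1)}\times B^{(2)}$ and $\kappa(c)=\eta(c^{(2)})$. Following the plan of \cite{Xiao}, we first let $c$ tend to $0$ in Theorem \ref{thm: JR}, and then factor the result.

\subsection{Constant terms}

For a function $\phi$ on $A^\times$ put $(\tau_i\phi)(c)=\phi(c/\pi_i)$, and let
\[
\Delta=\prod_i\big(1-\eta(\pi_i)\tau_i\big).
\]
If $\Delta\phi$ is constant on all $c\in A^\times$ near $0$, we call this constant $\CT(\phi)$. It is linear in $\phi$ and invariant under multiplicative translation. For $\phi\in C_c^\infty(A)$, the function $\Delta(\eta\phi)=\eta\prod_i(1-\tau_i)\phi$ has compact support in $A^\times$, and we put
\[
\zeta(\phi)=\int_{A^\times}\Delta(\eta\phi)(t)\,d^\times t.
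\]
(This is Tate's zeta integral for $\eta$, divided by its $L$-factor, at $s=0$.) For a lattice $N$ write $\zeta(N)=\zeta(\one_N)$, so that $\zeta(tN)=\eta(t)\zeta(N)$. For the zero algebra, $\zeta$ is evaluation at $0$.

\begin{prop}\label{prop: linear}
For $\star\in\{\bS,\bU\}$,
\[
O^\star_\kappa(Q)=\sum_{L\in\cX/\Gamma}\omega(L)\,\zeta(L_0\cap A^{(1)})\,\zeta(L_+^*\cap A^{(2)}).
\]
\end{prop}

\begin{proof}
Put $I=\sum_dI_d$ and $J=\sum_dJ_d$, so that $I=J$ by Theorem \ref{thm: JR}. We show that the right side is $\CT(\kappa I)$ and the left side is $\CT(\kappa J)$.

Let $\phi_1,\phi_2\in C_c^\infty(A)$, and let $*$ denote convolution on $A^\times$. We have $\Delta((\eta\phi_1)*\phi_2)=\Delta(\eta\phi_1)*\phi_2$, and near $0$ this equals $\zeta(\phi_1)\phi_2(0)$. Since $\eta\cdot((\eta\phi_1)*\phi_2)=\phi_1*(\eta\phi_2)$, the twist by $\eta$ has constant term $\phi_1(0)\zeta(\phi_2)$. Write $\phi_1$ and $\phi_2$ as sums of pure tensors on $A^{(1)}\times A^{(2)}$. Applying the first formula on $A^{(1)}$ and the second on $A^{(2)}$ gives
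\begin{equation}\label{eqn: CT}
\CT\big(\kappa\cdot((\eta\phi_1)*\phi_2)\big)=\zeta(\phi_1|_{A^{(1)}})\,\zeta(\phi_2|_{A^{(2)}}).
\end{equation}
By \eqref{eqn: unfold I}, this computes $\CT(\kappa I)$ as required.

For $\phi\in C_c^\infty(A')$ define $\phi^\natural(z\bar z)=\int_T\phi(tz)\,dt$, and put $\phi^\natural=0$ outside the norms. We claim that $\CT(\phi^\natural)=\phi(0)$. By taking pure tensors, we may assume that $A=K$ is a field. If $K'$ is a field, then $T$ is compact and $\Delta=1+\tau$. For small $c$, the value $\phi^\natural(c)$ is $\phi(0)$ if $c$ has even valuation in $K$, and $0$ otherwise. This gives the claim. If $K'=K\times K$, then $\eta=1$ and $(\phi_1\otimes\phi_2)^\natural=\phi_1*\phi_2$, which has constant term $\zeta(\phi_1)\phi_2(0)$. Here $\zeta(\phi_1)=\phi_1(0)$, because $\zeta$ vanishes on $C_c^\infty(K^\times)$ and $\zeta(\cO_K)=1$. This proves the claim.

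By \eqref{eqn: unfold J}, with $c_1$ running over representatives of $C$,
\[
\kappa(c)J(c)=\sum_{c_1\in C}\kappa(c_1)\sum_{\Lambda\in\cM(c_1)/\Gamma_T}(\one_{\Lambda_0})^\natural(c/c_1).
\]
So $\CT(\kappa J)=\sum_{c_1}\kappa(c_1)\mu(c_1)=O^\star_\kappa(Q)$.
\end{proof}

The cases $Q_2=1$ and $Q_1=1$ of the proposition read
\begin{equation}\label{eqn: extreme}
O^\star_1(Q)=\sum_{L\in\cX/\Gamma}\omega(L)\,\zeta(L_0),\qquad
O^\star_\eta(Q)=\sum_{L\in\cX/\Gamma}\omega(L)\,\zeta(L_+^*).
\end{equation}

\subsection{Parabolic descent and duality}

The Hermitian structure has now disappeared, and what remains is linear algebra.

\begin{prop}\label{prop: descent}
We have $O^\bS_\kappa(Q)=q^r\,O^\bS_1(Q_1)\,O^\bS_\eta(Q_2)$.
\end{prop}

\begin{proof}
For $L\in\cX$, let $L^{(1)}=L\cap B^{(1)}$ and let $L^{(2)}$ be the projection of $L$ to $B^{(2)}$. This defines a $\Gamma$-equivariant map $\cX\to\cX^{(1)}\times\cX^{(2)}$. By taking graphs, its fiber over $(L^{(1)},L^{(2)})$ is the set of graded $\cO[x]$-linear maps $L^{(2)}\to B^{(1)}/L^{(1)}$.

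In homogeneous bases, $x$ acts on $L^{(i)}$ by an integral matrix $\left(\begin{smallmatrix}0&X_i\\Y_i&0\end{smallmatrix}\right)$, where $X_iY_i$ has characteristic polynomial $Q_i$. The fiber is then the kernel of
\[
(u_1,u_0)\longmapsto(X_1u_1-u_0X_2,\ Y_1u_0-u_1Y_2)
\]
on pairs of $n_1\times n_2$ matrices with entries in $F/\cO$. Left and right multiplications commute, so this $2\times2$ block operator has the same determinant as $u\mapsto X_1Y_1u-uY_2X_2$. That determinant is $\pm\Res(Q_1,Q_2)$. Hence every fiber has $q^r$ elements. The same holds after dividing by the free action of $\Gamma$.

It remains to factor the summand in Proposition \ref{prop: linear}. We have $R\cap B^{(1)}=Q_2R^{(1)}$ and $R\cap B^{(2)}=Q_1R^{(2)}$, and $R$ projects onto $R^{(2)}$. As $[R_0^{(1)}:Q_2R_0^{(1)}]=r$, we get
\[
\omega(L)=(-1)^r\,\omega(L^{(1)})\,\omega(L^{(2)}).
\]
Moreover $L_0\cap A^{(1)}=L_0^{(1)}$, and
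\[
L_+^*\cap A^{(2)}=\{v\in A^{(2)}\mid vL_+^{(2)}\subset Q_1R_0^{(2)}\}=Q_1\cdot(L_+^{(2)})^*.
\]
Since $\eta(Q_1)=(-1)^r$ on $A^{(2)}$, the two signs cancel, and the summand is
\[
\omega(L^{(1)})\,\zeta(L_0^{(1)})\cdot\omega(L^{(2)})\,\zeta\big((L_+^{(2)})^*\big).
\]
Now apply \eqref{eqn: extreme} to $Q_1$ and $Q_2$.
\end{proof}

\begin{prop}\label{prop: duality}
For every regular $Q$ we have $O^\bS_\eta(Q)=O^\bU_1(Q)$.
\end{prop}

\begin{proof}
In the Siegel case, $L_+^*=(L^*)_0$ by \eqref{eqn: dual}. So \eqref{eqn: extreme} gives
\[
O^\bS_\eta(Q)=\sum_{L\in\cX/\Gamma}(-1)^{[L_0:R_0]}\,\zeta\big((L^*)_0\big),\qquad
O^\bU_1(Q)=\sum_{L\in\cX/\Gamma}(-1)^{[L_1:R_1]}\,\zeta(L_0).
\]
The form $\lambda(uv)$ pairs $B_0$ with $B_1$, so $[(L^*)_1:R_1]=-[L_0:R_0]$. The involution $L\mapsto L^*$ of $\cX/\Gamma$ therefore carries the first sum to the second.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}

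By Propositions \ref{prop: orbital}, \ref{prop: descent} and \ref{prop: duality},
\[
\Orb^{\bS,\kappa}_Q=O^\bS_\kappa(Q)=q^r\,O^\bS_1(Q_1)\,O^\bS_\eta(Q_2)=q^r\,O^\bS_1(Q_1)\,O^\bU_1(Q_2)=q^r\,\SO^\bS_{Q_1}\,\SO^\bU_{Q_2}.
\]
This completes the proof. \qed

\begin{thebibliography}{Zha25}

\bibitem[BP21]{BP}
R.~Beuzart-Plessis, \emph{A new proof of the Jacquet--Rallis fundamental lemma}, Duke Math. J. \textbf{170} (2021); arXiv:1901.02653.

\bibitem[HL26]{HL}
T.~Hameister and S.~Leslie, \emph{Relative Hitchin fibrations and endoscopy for unitary Friedberg--Jacquet varieties}, arXiv:2610.30366.

\bibitem[Les24]{Les24}
S.~Leslie, \emph{Symmetric varieties for endoscopic groups}, arXiv:2401.09156.

\bibitem[Les25]{Les25}
S.~Leslie, \emph{The endoscopic fundamental lemma for unitary Friedberg--Jacquet periods}, Ann. of Math. \textbf{201} (2025), 551--645.

\bibitem[LXZ25]{LXZ}
S.~Leslie, J.~Xiao and W.~Zhang, \emph{Unitary Friedberg--Jacquet periods and their twists: Fundamental lemmas}, arXiv:2503.09500.

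\bibitem[MW26]{MW}
Z.~Mao and C.~Wan, \emph{A relative trace formula for the orthogonal Gan--Gross--Prasad model and the proof of its fundamental lemma}, arXiv:2611.12724.

\bibitem[Ng\^o10]{Ngo}
B.~C.~Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{111} (2010), 1--169.

\bibitem[Wei64]{Weil}
A.~Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. \textbf{111} (1964), 143--211.

\bibitem[Xia18]{Xiao}
J.~Xiao, \emph{Endoscopic transfer for unitary Lie algebras}, arXiv:1802.07624.

\bibitem[Yun11]{Yun}
Z.~Yun, \emph{The fundamental lemma of Jacquet and Rallis}, with an appendix by J.~Gordon, Duke Math. J. \textbf{156} (2011), 167--227.

\bibitem[Zha14]{WZ14}
W.~Zhang, \emph{Fourier transform and the global Gan--Gross--Prasad conjecture for unitary groups}, Ann. of Math. \textbf{180} (2014), 971--1049.

\bibitem[Zha21]{WZ21}
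W.~Zhang, \emph{Weil representation and arithmetic fundamental lemma}, Ann. of Math. \textbf{193} (2021); arXiv:1909.02697.

\bibitem[Zha25]{ZZ}
Z.~Zhang, \emph{Maximal parahoric arithmetic transfers, resolutions and modularity}, Duke Math. J. (2025); arXiv:2112.11994.

\end{thebibliography}

\end{document}
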